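# A short proof of the Lancelotti–Molle theorem on normalized solutions in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lancelotti and Molle proved that the mass-subcritical Schrödinger equation has a nonnegative solution of any prescribed mass in $\mathbb R^N$ or an exterior domain, provided the potential $V\ge0$ decays fast enough or is small. We give a short proof of both results, with a slightly weaker decay hypothesis. The main point is to combine two solitons by the $\ell^p$ sum $(f^p+g^p)^{1/p}$ instead of adding them. The key energy estimate then follows from two pointwise inequalities and the volume of a cylinder. Compactness and the sign of the solution come from a single weak limit.

## 1. Introduction

Fix $N\ge2$, $2<p<2+4/N$, $\rho>0$, and an open set $\Omega\subset\mathbb R^N$ whose complement is compact, possibly empty. We look for weak solutions $(\lambda,u)$ of

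$$
-\Delta u+\lambda u+V(x)u=|u|^{p-2}u,\qquad u\in H^1_0(\Omega),\qquad \int u^2=\rho^2 . \tag{P}
$$

Functions on $\Omega$ are extended by zero. We write $|\cdot|_r$ and $\|\cdot\|$ for the norms of $L^r(\mathbb R^N)$ and $H^1(\mathbb R^N)$, and call $|u|_2^2$ the mass of $u$.

Throughout, $q\in[N/2,\infty]$ and $q>1$. Let $\mathcal V_q$ be the set of nonnegative $V\in L^q(\mathbb R^N)$, required to tend to $0$ at infinity if $q=\infty$. Put $\mathcal V=\bigcup_q\mathcal V_q$.

For each $\nu>0$ there is a unique positive radial function $Q_\nu\in H^1(\mathbb R^N)$ of mass $\nu$, the *soliton*, that solves $-\Delta Q_\nu+\lambda_\nu Q_\nu=Q_\nu^{p-1}$ for some $\lambda_\nu>0$. By scaling,

$$
Q_\nu(x)=\nu^{\frac s{p-2}}Q_1(\nu^{s/2}x),\qquad \lambda_\nu=\nu^s\lambda_1,\qquad s=\frac{2(p-2)}{4-N(p-2)}>0 .
$$

Set

$$
\mu=\frac{\rho^2}2,\qquad \kappa=\sqrt{\lambda_\mu},\qquad d_\rho=2\kappa=2^{1-s/2}\sqrt{\lambda_{\rho^2}} .
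$$

### Known results

For fixed $\lambda$ and no mass constraint, the problem goes back to Benci–Cerami [4], Bahri–Li [2], Bahri–Lions [3] and Cerami–Passaseo [9]. With prescribed mass, Zhang and Zhang [18] treated $V=0$, $N\ge3$ and a small hole. Song and Hajaiej [17] studied the exterior of a ball, and Appolloni and Molle [1] studied the mass-supercritical case. For general $\Omega$ in our range of $p$, the best result we know is the following. We know of no proof other than the original one.

**Theorem A** (Lancelotti–Molle [15, Theorems 1.1 and 1.2]). *Problem* (P) *has a solution with $\lambda>0$ and $u\ge0$ in each of these cases:*

1. *$V\in\mathcal V$ and $\int V(x)|x|^{N-1}e^{d_\rho|x|}\,dx<\infty$;*
2. *$V\in\mathcal V_q$ and $|V|_q<L$, for a suitable $L=L(q,\Omega,\rho)>0$.*

In case 1, [15] also allows bounded $V$ that do not tend to $0$. Such a $V$ lies in $L^1\cap L^\infty$, hence in $\mathcal V_N$, so it is included here.

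**A misprint in $d_\rho$.** We use the numbering of the arXiv version of [15]. Formula (1.3) there expresses $d_\rho$ through (2.8), which reads $\lambda_{\rho^2}=\rho^s\lambda_1$. The scaling law (2.7) just before it gives $\lambda_{\rho^2}=\rho^{2s}\lambda_1$, so the power of $\rho$ in (1.3) should be $s$, not $s/2$. We have stated Theorem A with this correction.

The corrected rate is the one that the proof in [15] requires. That proof uses

$$
\int V(x)\,Q_\mu(x-re_1)^2\,dx=o\big(r^{-(N-1)/2}e^{-2\kappa r}\big),
$$

which fails for $V=e^{-d|x|}$ whenever $d<2\kappa$. For $\rho\le1$ the misprinted hypothesis implies the corrected one. For $\rho>1$ it admits slower decay, which neither the argument of [15] nor ours covers.

### What is new

We prove the following statement.

**Theorem B.** *Let $V_1\in\mathcal V$ satisfy*

$$
\int V_1(x)\,(1+|x|)^{\frac{N-1}2}e^{2\kappa|x|}\,dx<\infty . \tag{D}
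$$

*For each $q$ there is $L=L(q,\Omega,\rho,V_1)>0$ with the following property. If $V_2\in\mathcal V_q$ and $|V_2|_q<L$, then* (P) *with $V=V_1+V_2$ has a solution with $\lambda>0$ and $u\ge0$.*

Taking $V_2=0$ gives case 1 of Theorem A, with the power $N-1$ lowered to $(N-1)/2$. Taking $V_1=0$ gives case 2.

The main contribution is the proof. We keep the classical scheme of [2, 3, 9, 15]: contract a sphere of distant solitons while staying below the energy of two solitons. Both technical parts of [15] are replaced.

* **The energy estimate.** In [15, §4.1] one adds solitons of masses $t\rho^2$ and $(1-t)\rho^2$, which decay at different rates. This needs exact asymptotics of two interaction integrals, control of a coefficient that blows up as $t\to1/2$, Taylor expansions, and three ranges of $t$. We take the $\ell^p$ sum of two multiples of one soliton and need none of these (Section 3).
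* **Compactness and sign.** In [15, §§2–3] these use the Benci–Cerami splitting lemma, an induction on the number of bubbles, and a Pohozaev computation for sign-changing solutions. We obtain both at once by showing that any nonzero piece of a Palais–Smale sequence carries more than half of $\int|u_n|^p$ (Section 4).

Some ingredients are adapted from elsewhere. The gradient inequality in Lemma 2 is a variant of the "hidden convexity" of the Dirichlet integral [5, 6]. Inequality (8) is one direction of the duality between action and energy levels studied in [10]. The map $\beta$ below is of the kind used in [2]. No result of [15] is used.

## 2. Standard tools

From now on $V$ is a sum of two elements of $\mathcal V$, either of which may be zero. For $U\in\mathcal V_q$, the Hölder and Sobolev inequalities give

$$
\int Uu^2\le C_q|U|_q\|u\|^2 . \tag{1}
$$

Each $U\in\mathcal V_q$ is an $L^q$ limit of bounded functions with compact support. So (1) and Rellich's theorem give

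$$
u_n\rightharpoonup u\ \text{ in }H^1(\mathbb R^N)\quad\Longrightarrow\quad\int Vu_n^2\to\int Vu^2 . \tag{2}
$$

The solutions of (P) are the critical points of the $C^1$ functional

$$
E_V(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)-\frac1p\int|u|^p
\qquad\text{on}\qquad S=\{u\in H^1_0(\Omega):|u|_2=\rho\}.
$$

The same formula defines $E_V$ on $H^1(\mathbb R^N)$. We have $E_V\ge E_0$, and

$$
E_V(\tau u)\le\tau^2E_V(u)\quad\text{for }\tau\ge1,\ \text{ strictly if }\tau>1\text{ and }u\ne0. \tag{3}
$$

Besides Brouwer's theorem, we use the following classical facts.

**(T1) Solitons** [8, 13, 14]. Every nonzero nonnegative $H^1(\mathbb R^N)$ solution of $-\Delta v+\lambda v=v^{p-1}$ with $\lambda>0$ is a translate of some $Q_\nu$. The function $Q_\nu$ is $C^2$ and lies between two positive multiples of $(1+|x|)^{-(N-1)/2}e^{-\sqrt{\lambda_\nu}|x|}$. It minimizes $E_0$ among functions of mass $\nu$, and
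$$m(\nu):=E_0(Q_\nu)=\nu^{1+s}m(1)<0 .$$

**(T2) Coercivity.** By the Gagliardo–Nirenberg inequality and $p<2+4/N$, each set $\{u\in S:E_V(u)\le c\}$ is bounded in $H^1$.

**(T3) Weak limits.** If $(u_n)$ is bounded in $H^1(\mathbb R^N)$ and $|u_n|_p\not\to0$, then along a subsequence $u_n(\cdot+y_n)\rightharpoonup v\neq0$ for some $y_n\in\mathbb R^N$ [16, Lemma I.1]. If $v_n\rightharpoonup v$ in $H^1(\mathbb R^N)$, then $|v_n|_p^p-|v_n-v|_p^p\to|v|_p^p$ [7].

**(T4) Palais–Smale sequences.** Call $(u_n)\subset S$ a *PS sequence at level $c$* if $E_V(u_n)\to c$ and $E_V'(u_n)+\eta_nu_n\to0$ in $H^{-1}(\Omega)$ for some real numbers $\eta_n$.

* (a) Every minimizing sequence of $E_V$ on $S$ differs by $o(1)$ in $H^1$ from a PS sequence at level $\inf_SE_V$ [11].
* (b) Let $D$ be the closed unit ball of $\mathbb R^N$ and let $\gamma:\partial D\to S$ be continuous. Let $c$ be the infimum of $\max_DE_V\circ\Gamma$ over all continuous extensions $\Gamma:D\to S$ of $\gamma$. If $\max_{\partial D}E_V\circ\gamma<c<\infty$, there is a PS sequence at level $c$ [12, Theorem 3.2].

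The two relevant energy levels are those of one soliton of full mass and of two solitons of half mass:

$$
m_1=m(2\mu),\qquad m_2=2m(\mu)=2^{-s}m_1,\qquad m_1<m_2<0 .
$$

Fix a smooth $\theta:\mathbb R^N\to[0,1]$ that vanishes near $\mathbb R^N\setminus\Omega$ and equals $1$ outside a ball $B$. For $u\in H^1(\mathbb R^N)$ put

$$
u^y=u(\cdot-y),\qquad \Pi u=\frac{\rho\,\theta u}{|\theta u|_2}\in S\quad(\text{if }\theta u\ne0),\qquad
\beta(u)=\frac1{\rho^2}\int\frac{x}{|x|}\,u^2\,dx .
$$

The map $\beta$ is Lipschitz on bounded subsets of $L^2$.

**Lemma 1.** *Let $v_n\to v$ in $H^1(\mathbb R^N)$, with $|v|_2=\rho$, and let $|y_n|\to\infty$. Then $u_n=v_n^{y_n}$ satisfies*
$$E_V(u_n)\to E_0(v),\qquad \beta(u_n)-\frac{y_n}{|y_n|}\to0,$$
*and so does $\Pi u_n$.*

*Proof.* Since $u_n\rightharpoonup0$, the first limit follows from (2). The second follows by dominated convergence, because $v_n^2\to v^2$ in $L^1$ and $\frac{x+y_n}{|x+y_n|}-\frac{y_n}{|y_n|}\to0$ for each $x$. Finally $\|(1-\theta)u_n\|\le C\|u_n\|_{H^1(B)}\to0$. Hence $\|\Pi u_n-u_n\|\to0$, and $\Pi u_n$ is a sequence of the same form. ∎

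Consequently, as $|y|\to\infty$,

$$
E_V(\Pi\varphi^y)\to E_0(\varphi),\qquad \beta(\Pi\varphi^y)-\frac y{|y|}\to0, \tag{4}
$$

uniformly for $\varphi$ in any compact subset of $\{\varphi\in H^1(\mathbb R^N):|\varphi|_2=\rho\}$.

## 3. The energy estimate

**Lemma 2.** *Let $f,g\ge0$ be $C^1$ functions on $\mathbb R^N$, and let $f\oplus g=(f^p+g^p)^{1/p}$. Then $f\oplus g$ is $C^1$, and*

$$
|\nabla(f\oplus g)|^2\le|\nabla f|^2+|\nabla g|^2,\qquad
(f\oplus g)^2\le f^2+g^2-\Big(1-\frac2p\Big)\min(f,g)^2 .
$$

*Proof.* Let $h=f\oplus g$. Where $h>0$,
$$\nabla h=(f/h)^{p-1}\nabla f+(g/h)^{p-1}\nabla g .$$
The squares of the two coefficients add up to at most $(f/h)^p+(g/h)^p=1$, so Cauchy–Schwarz gives the first inequality. Where $h=0$, both $f$ and $g$ have a minimum and $0\le h\le f+g$, so all three gradients vanish. The inequality then shows that $\nabla h$ is continuous at these points too.

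For the second inequality we may assume $f\ge g$ and $f>0$. By concavity of $r\mapsto r^{2/p}$,
$$h^2=f^2\big(1+(g/f)^p\big)^{2/p}\le f^2+\tfrac2pf^2(g/f)^p\le f^2+\tfrac2pg^2 .\qquad∎$$

Thus, compared with $f$ and $g$ taken separately, $f\oplus g$ has the same nonlinear term and no more kinetic or potential energy. It also saves mass where $f$ and $g$ overlap. The next lemma shows that, for distant solitons, this saving exceeds the cost of the potential and the hole. Put

$$
w=Q_\mu,\qquad k=\frac{N-1}2>0,\qquad \Lambda(R)=R^{-k}e^{-2\kappa R}.
$$

By (T1), $w(x)^2$ is comparable to $(1+|x|)^{-2k}e^{-2\kappa|x|}$.

**Lemma 3.**

* (a) *If $V$ satisfies* (D), *then $\int(V+\mathbf 1_B)(w^y)^2=o(\Lambda(|y|))$ as $|y|\to\infty$.*
* (b) *There is $c_0>0$ such that $\int\min(w^y,w^z)^2\ge c_0\Lambda(R)$ whenever $|y|=|z|=R\ge1$.*

*Proof.* (a) Since $|y|\le|x|+|x-y|\le(1+|x|)(1+|x-y|)$,

$$
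\frac{w(x-y)^2}{\Lambda(|y|)}\le C\,\frac{(1+|x|)^ke^{2\kappa|x|}}{(1+|x-y|)^k}.
$$

The claim follows from (D) and dominated convergence.

(b) After a rigid motion, $y=re_1$ and $z=-re_1$ with $0\le r\le R$. The cylinder
$$\{(x_1,x')\in\mathbb R\times\mathbb R^{N-1}:\ |x_1|<1,\ |x'|<\sqrt R\}$$
has volume a constant times $R^k$. Its points lie within distance $\sqrt{(R+1)^2+R}\le R+2$ of both $y$ and $z$. On it, $\min(w^y,w^z)^2$ is therefore at least a constant times $R^{-2k}e^{-2\kappa R}$. ∎

**Proposition 4.** *Let $V$ satisfy* (D). *If $R$ is large, then for all $|y|=|z|=R$ and all $t\in[-1,1]$ the function*

$$
h_{t,y,z}=\big(\sqrt{1+t}\;w^y\big)\oplus\big(\sqrt{1-t}\;w^z\big)
$$

*satisfies $E_V(\Pi h_{t,y,z})<m_2$.*

*Proof.* Let $\alpha=-m(\mu)/\mu=-m_2/\rho^2>0$ and $J(v)=E_V(v)+\alpha|v|_2^2$. Put

$$
f=\sqrt{1+t}\;\theta w^y,\qquad g=\sqrt{1-t}\;\theta w^z,\qquad u=f\oplus g=\theta h_{t,y,z}.
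$$

By Lemma 2, $0<|u|_2^2\le2\mu=\rho^2$. So (3) gives

$$
E_V(\Pi h_{t,y,z})\le\frac{\rho^2}{|u|_2^2}E_V(u)=m_2+\frac{\rho^2}{|u|_2^2}J(u),
$$

and it suffices to show that $J(u)<0$. By Lemma 2 and $V\ge0$,

$$
J(u)\le J(f)+J(g)-\alpha\Big(1-\frac2p\Big)\int\min(f,g)^2 . \tag{5}
$$

We first bound $J(f)$ and $J(g)$. Testing the equation of $w^y$ with $(\theta^2-1)w^y$ gives

$$
\int|\nabla(\theta w^y)|^2-\int|\nabla w|^2
=\int\Big[|\nabla\theta|^2+(1-\theta^2)\big(\kappa^2-(w^y)^{p-2}\big)\Big](w^y)^2\le C\int_B(w^y)^2 .
$$

Also $|\theta w^y|_2^2\le\mu$, and $|w|_p^p-|\theta w^y|_p^p\le C\int_B(w^y)^2$ because $w$ is bounded. Hence, uniformly for $0\le a\le\sqrt2$,

$$
J(a\theta w^y)\le E_0(aw)+\alpha a^2\mu+C\int(V+\mathbf 1_B)(w^y)^2
=-\frac{a^p-a^2}{p}|w|_p^p+o(\Lambda(R)).
$$

The last step uses $E_0(w)+\alpha\mu=0$ and Lemma 3(a). The same bound holds with $z$ in place of $y$.

Next, Lemma 3(b) gives

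$$
\int\min(f,g)^2\ge(1-|t|)\Big(c_0\Lambda(R)-\int_B(w^y)^2\Big).
$$

Insert these bounds in (5) and use Lemma 3(a) again. With $c_1=\alpha(1-2/p)c_0$ we obtain, uniformly in $t,y,z$,

$$
J(u)\le-\frac{|w|_p^p}{p}\Big[(1+t)^{p/2}+(1-t)^{p/2}-2\Big]-c_1(1-|t|)\Lambda(R)+o(\Lambda(R)).
$$

Since $p>2$, the bracket is nonnegative, and for $|t|\ge1/2$ it is bounded below by a positive constant. For $|t|\le1/2$ the second term is at most $-c_1\Lambda(R)/2$. So $J(u)<0$ for all $t,y,z$ once $R$ is large. ∎

Define the sphere of distant solitons by

$$
\gamma_R:\partial D\to S,\qquad \gamma_R(\omega)=\Pi\,Q_{2\mu}^{R\omega}.
$$

**Corollary 5.** *If $V$ satisfies* (D) *and $R$ is large, then $\gamma_R$ is null-homotopic in $\{u\in S:E_V(u)<m_2\}$.*

*Proof.* The functions $\varphi_\nu=\sqrt{2\mu/\nu}\;Q_\nu$, for $\mu\le\nu\le2\mu$, have mass $\rho^2$. They form a continuous path in $H^1$ between $Q_{2\mu}$ and $\sqrt2\,w$. By (3),

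$$
E_0(\varphi_\nu)\le\frac{2\mu}{\nu}m(\nu)=\Big(\frac\nu\mu\Big)^sm_2\le m_2 .
$$

The first inequality is strict unless $\nu=2\mu$, and the second is strict unless $\nu=\mu$. Thus $\max_\nu E_0(\varphi_\nu)<m_2$. By (4), for large $R$ the homotopy $\Pi\varphi_\nu^{R\omega}$ stays below the level $m_2$. It joins $\gamma_R$ to the map $\omega\mapsto\Pi(\sqrt2\,w^{R\omega})$.

Continue with $\Pi h_{t,R\omega,Re_1}$, letting $t$ run from $1$ to $-1$. This stays below $m_2$ by Proposition 4, and it ends at the constant map $\Pi(\sqrt2\,w^{Re_1})$.

This second homotopy is continuous in $H^1$. Indeed, $h=h_{t,y,z}$ is positive, so $h(x)$ and $\nabla h(x)$ depend continuously on $(t,y)$ for each $x$. Lemma 2 bounds $h^2+|\nabla h|^2$ by a function that depends continuously on $(t,y)$ in $L^1$. The generalized dominated convergence theorem therefore applies. ∎

## 4. Compactness and sign

**Proposition 6.** *Let $(u_n)$ be a PS sequence at a level $c<m_2$. Then at least one of the following holds:*

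* (i) *problem* (P) *has a solution with $\lambda>0$, $u\ge0$ and $E_V(u)=c$;*
* (ii) *$c=m_1$, and $|\beta(u_n)|\to1$ along a subsequence.*

*Proof.* We pass to subsequences freely.

*Step 1: the multiplier.* By (T2), $(u_n)$ is bounded. Testing the PS condition with $u_n$ gives

$$
|\nabla u_n|_2^2+\eta_n\rho^2+\int Vu_n^2=|u_n|_p^p+o(1). \tag{6}
$$

So we may assume $\eta_n\to\lambda$ and $|u_n|_p^p\to M$. With $\sigma=\frac12-\frac1p$, (6) yields

$$
\sigma M=c+\lambda\mu . \tag{7}
$$

Since $-M/p\le c<0$, we have $M>0$, and then $\lambda>0$ by (7). Write $\|v\|_\lambda^2=|\nabla v|_2^2+\lambda|v|_2^2$.

*Step 2: a Sobolev inequality.* Define $K$ by $\sigma K=m(\mu)+\lambda\mu/2$. By (7), the assumption $c<m_2$ says exactly that $K>M/2$.

Let $0\ne v\in H^1(\mathbb R^N)$. Some positive multiple of $v$ has mass $\mu$, and $E_0\ge m(\mu)$ at that multiple. Therefore

$$
\sigma K\le\max_{\tau>0}\Big(\frac{\tau^2}2\|v\|_\lambda^2-\frac{\tau^p}p|v|_p^p\Big)
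=\sigma\Big(\frac{\|v\|_\lambda}{|v|_p}\Big)^{\frac{2p}{p-2}} .
$$

That is,

$$
K^{1-2/p}\,|v|_p^2\le\|v\|_\lambda^2\qquad\text{for all }v\in H^1(\mathbb R^N). \tag{8}
$$

*Step 3: one weak limit.* Let $u_n\rightharpoonup u$.

* If $u\ne0$, put $y_n=0$, $v=u$ and $(\Omega',V')=(\Omega,V)$.
* If $u=0$, use (T3) to choose $y_n$ with $u_n(\cdot+y_n)\rightharpoonup v\ne0$. Then $|y_n|\to\infty$. Put $(\Omega',V')=(\mathbb R^N,0)$.

In both cases $\int Vu_n^2\to\int V'v^2$ by (2), and $v\in H^1_0(\Omega')$ solves

$$
-\Delta v+\lambda v+V'v=|v|^{p-2}v\quad\text{in }\Omega'. \tag{9}
$$

To see this, test the PS condition with $\phi^{y_n}$, where $\phi\in C_c^\infty(\Omega')$. In the second case $\phi^{y_n}$ is supported in $\Omega$ for large $n$, and $|\int Vu_n\phi^{y_n}|\le C(\int Vu_n^2)^{1/2}\to0$.

*Step 4: there is only one piece.* Let

$$
r_n=u_n(\cdot+y_n)-v,\qquad v_\pm=\max(\pm v,0),\qquad M_\pm=|v_\pm|_p^p,\qquad M_0=M-M_+-M_- .
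$$

Testing (9) with $v_\pm$ gives $\|v_\pm\|_\lambda^2\le M_\pm$. By (T3), $|r_n|_p^p\to M_0$. By (6), and by (9) tested with $v$,

$$
\|r_n\|_\lambda^2=\|u_n\|_\lambda^2-\|v\|_\lambda^2+o(1)\to M-|v|_p^p=M_0 .
$$

Now apply (8) to $v_+$, $v_-$ and $r_n$. Each $X\in\{M_+,M_-,M_0\}$ satisfies $K^{1-2/p}X^{2/p}\le X$, so either $X=0$ or $X\ge K>M/2$. The three numbers add up to $M$, so exactly one of them is nonzero. Since $v\ne0$, it is $M_+$ or $M_-$.

Hence $v$ has one sign, $r_n\to0$ in $H^1$, and $|v|_2=\rho$. If $u\ne0$, then $(\lambda,|v|)$ is a solution as in (i). If $u=0$, then $|v|$ is a translate of $Q_{2\mu}$ by (T1), and Lemma 1 gives (ii). ∎

## 5. Proof of Theorem B

**Choice of $L$.** Apply Corollary 5 and (4) to $V_1$. We find $R_0$ such that $\gamma_{R_0}$ is null-homotopic in $\{u\in S:E_{V_1}(u)<m_2\}$, and such that $E_{V_1}\circ\gamma_R\le(m_1+m_2)/2$ for all $R\ge R_0$.

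For $R\ge R_0$, contract $\gamma_R$ by first decreasing $R$ to $R_0$ and then following a fixed null-homotopy of $\gamma_{R_0}$. That null-homotopy has compact image. So there is $\delta>0$, independent of $R$, such that the whole contraction lies in

$$
A=\{u\in S:E_{V_1}(u)\le m_2-\delta\}.
$$

The set $A$ is bounded by (T2). By (1), there is $L>0$ such that $\frac12\int V_2u^2<\delta$ on $A$ whenever $V_2\in\mathcal V_q$ and $|V_2|_q<L$. Fix such a $V_2$ and let $V=V_1+V_2$. Then

$$
\text{for every }R\ge R_0,\ \ \gamma_R\text{ extends to a continuous map }D\to\{u\in S:E_V(u)<m_2\}. \tag{10}
$$

**The min-max argument.** Suppose that (P) has no solution with $\lambda>0$ and $u\ge0$. Then every PS sequence at a level below $m_2$ satisfies alternative (ii) of Proposition 6. Let

$$
\ell=\inf\{E_V(u):u\in S,\ \beta(u)=0\}\ \ge\ \inf_SE_V\ \ge\ m_1 .
$$

If $\ell=m_1$, then (T4)(a) gives a PS sequence at level $m_1$ with $\beta(u_n)\to0$, which contradicts (ii). So $\ell>m_1$.

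By (4) we can fix $R\ge R_0$ so large that

$$
E_V(\gamma_R(\omega))<\ell\quad\text{and}\quad\beta(\gamma_R(\omega))\cdot\omega>0\qquad\text{for all }\omega\in\partial D .
$$

Let $c$ be the min-max value in (T4)(b) for $\gamma=\gamma_R$. By (10), $c<m_2$.

For any continuous extension $\Gamma:D\to S$ of $\gamma_R$, the vector field $\beta\circ\Gamma$ points outward on $\partial D$. By Brouwer's theorem it vanishes somewhere in $D$. Hence
$$c\ge\ell>\max_{\partial D}E_V\circ\gamma_R .$$
By (T4)(b) there is a PS sequence at the level $c\in(m_1,m_2)$. This contradicts (ii) and proves Theorem B. ∎

## References

1. L. Appolloni, R. Molle, *Normalized Schrödinger equations with mass-supercritical nonlinearity in exterior domains*, arXiv:2503.09262.
2. A. Bahri, Y. Y. Li, *On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\mathbb R^N$*, Rev. Mat. Iberoamericana 6 (1990), 1–15.
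3. A. Bahri, P.-L. Lions, *On the existence of a positive solution of semilinear elliptic equations in unbounded domains*, Ann. Inst. H. Poincaré Anal. Non Linéaire 14 (1997), 365–413.
4. V. Benci, G. Cerami, *Positive solutions of some nonlinear elliptic problems in exterior domains*, Arch. Rational Mech. Anal. 99 (1987), 283–300.
5. R. Benguria, H. Brezis, E. H. Lieb, *The Thomas–Fermi–von Weizsäcker theory of atoms and molecules*, Comm. Math. Phys. 79 (1981), 167–180.
6. L. Brasco, G. Franzina, *Convexity properties of Dirichlet integrals and Picone-type inequalities*, Kodai Math. J. 37 (2014), 769–799.
7. H. Brezis, E. H. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.
8. T. Cazenave, P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.
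9. G. Cerami, D. Passaseo, *Existence and multiplicity results for semilinear elliptic Dirichlet problems in exterior domains*, Nonlinear Anal. 24 (1995), 1533–1547.
10. S. Dovetta, E. Serra, P. Tilli, *Action versus energy ground states in nonlinear Schrödinger equations*, Math. Ann. 385 (2023), 1545–1576; arXiv:2107.08655.
11. I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.
12. N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory*, Cambridge University Press, 1993.
13. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981), 369–402.
14. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.
15. S. Lancelotti, R. Molle, *Normalized positive solutions for Schrödinger equations with potentials in unbounded domains*, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024), 1518–1551; arXiv:2208.12090.
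16. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 223–283.
17. L. Song, H. Hajaiej, *Threshold for existence, non-existence and multiplicity of positive solutions with prescribed mass for an NLS with a pure power nonlinearity in the exterior of a ball*, arXiv:2209.06665.
18. Z. Zhang, Z. Zhang, *Normalized solutions of mass subcritical Schrödinger equations in exterior domains*, NoDEA Nonlinear Differential Equations Appl. 29 (2022).
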